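\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CL}{{\cal L}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\it Complete Particle Spectrum\\[2mm] of Non-Abelian Tensor Gauge Fields\\[2mm] of Arbitrary Rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip\noindent
We determine the spectrum of the free field equations of Savvidy's non-Abelian tensor gauge theory for all ranks. In four dimensions, at the distinguished values of the coupling constants, we find the number of modes of every helicity and the signs of their norms. The rank-$(s+1)$ field carries $(s^3+3s^2-s+6)/3$ modes. From rank three on, some of them have negative norm, and their fraction tends to one half. For the rank-3 field, previously reported to be free of ghosts, one member of the helicity-one doublet is a ghost and there is an additional helicity-zero dipole. No choice of coupling constants removes the negative norm states in any dimension $D\ge4$. They also survive the mixing between different ranks in every finite sum of invariants that reaches the rank-3 level.

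\tableofcontents

\section{\it Introduction}

Local gauge invariance fixes the field equations and the interactions of charged quanta of spin one \cite{YM}. Savvidy has proposed to extend this principle to the tensor fields
$$A^a_{\mu\lambda_1\dots\lambda_s},\qquad s=0,1,2,\dots,$$
symmetric in $\lambda_1\dots\lambda_s$ \cite{S05,S06}. There are two invariants at each level $s\geq1$, and the Lagrangian is
\begin{equation}\label{L}
\CL=\CL_{YM}+\sum_{s\ge1}\big(g_{s+1}\CL_{s+1}+g'_{s+1}\CL'_{s+1}\big).
\end{equation}
The constants are left free by the gauge symmetry and are meant to be fixed by the absence of negative norm states. The {\it free equation} of the rank-$(s+1)$ field follows from the terms of (\ref{L}) that are quadratic in this field.

For $g_2'=g_2$ the rank-2 equation describes helicities $\pm2,0$ with positive norm \cite{S05,KS}. In \cite{S09} the rank-3 equation was analyzed at $g_3'=\frac43g_3$. It was reported to describe only positive norm states of helicities $\pm3,\pm1,\pm1$ in four dimensions, and to have ghosts in higher dimensions. That article singled out the values
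\begin{equation}\label{g}
g'_{s+1}=\frac{2s}{s+1}\,g_{s+1},
\end{equation}
posed the problem of finding all modes of the higher ranks, and conjectured unitarity in four dimensions. Later work \cite{S10,S15}, based on the transversal representation of an extended Poincar\'e algebra, proposed the positive norm spectrum
\begin{equation}\label{conj}
\pm(s+1),\qquad 2\times\pm(s-1),\qquad 2\times\pm(s-3),\ \dots
\end{equation}
To our knowledge the norms of these modes have not been computed from the Lagrangian, and the full set of modes is not known above rank three.

Here we solve this problem. Let $n_h^\pm$ be the numbers of modes of helicity $h$ with positive and negative norm, for each value of the internal index. Put
$$n_h=n_h^++n_h^-,\qquad \sigma_h=n_h^+-n_h^-,\qquad t=s+1-|h|.$$

{\bf I.} {\it Let $D=4$, $s\ge1$, and let (\ref{g}) hold with $g_{s+1}>0$. The free equation has}
\begin{equation}\label{n}
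n_{\pm(s+1)}=1,\qquad n_h=2\fl{t^2/4}\quad(1\le|h|\le s),\qquad n_0=2\fl{(s+1)^2/4}-s .
\end{equation}
{\it For odd $t$ one has $\sigma_h=0$. For even $t$,}
\begin{equation}\label{sigma}
\sigma_h=\sum_{j=\max(|h|,1)}^{s+1}(-1)^{s+1-j}\,\sgn\Big(\rho_j-\frac{j}{s+2}\Big),
\end{equation}
{\it where $\sgn0=0$ and the rational numbers $\rho_j$ are defined by}
\begin{equation}\label{rho}
\rho_{s+2}=1,\qquad (s+3+j)\,\rho_j=2j+1-\frac{(s+1)(s+2-j)}{(s+3)\,\rho_{j+1}} .
\end{equation}
For the lower ranks the pairs $(n_h^+,n_h^-)$ are as follows.
$$
\begin{array}{c|cccccc|c|c}
\text{rank}&h=0&\pm1&\pm2&\pm3&\pm4&\pm5&\text{modes}&\text{ghosts}\\\hline
2&(1,0)&-&(1,0)&&&&3&0\\
3&(1,1)&(1,1)&-&(1,0)&&&8&3\\
4&(3,2)&(2,2)&(1,1)&-&(1,0)&&19&8\\
5&(4,4)&(5,3)&(2,2)&(1,1)&-&(1,0)&38&16
\end{array}
$$
The first line is the known result. The second corrects the rank-3 result of \cite{S09}, and the others show that the free equations do not have the spectrum (\ref{conj}).

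{\bf II.} {\it For every $D\ge4$, every $s\ge2$ and every $(g_{s+1},g'_{s+1})\ne(0,0)$, the free equation has modes of both positive and negative norm.}

{\bf III.} {\it Let the sum (\ref{L}) end at a level $S\ge2$, and keep all quadratic terms, including those which mix different ranks. Then again both signs of the norm occur for every $D\ge4$. If the last pair of constants obeys (\ref{g}), the spectrum is exactly that of the free equation of rank $S+1$.}

Sections 2 and 3 set up the kinetic operator and the counting of modes. Section 4 exhibits the ghosts explicitly. Section 5 diagonalizes the operator for all ranks, Section 6 proves I, and Section 7 proves II and III. Appendix A shows that there are no accidental gauge symmetries at any rank.

\section{\it Non-Abelian Tensor Fields}

We use the metric $\eta=(-,+,\dots,+)$. Reversing it multiplies $\CL_{s+1}$ and $\CL'_{s+1}$ by $(-1)^s$, which can be absorbed in the constants. As in \cite{S15}, the fields are collected with an auxiliary vector $e$,
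$$A_\mu(x,e)=\sum_s\frac1{s!}A_{\mu\lambda_1\dots\lambda_s}(x)\,e^{\lambda_1}\cdots e^{\lambda_s},$$
and $G_{\mu\nu}(x,e)$ is the Yang--Mills field strength of $A_\mu(x,e)$. The internal index plays no role at the quadratic level and is suppressed.

Let $\av{e^{\lambda_1}\cdots e^{\lambda_{2n}}}$ be the sum over all pairings of products of $\eta$'s. This is a Gaussian average, and for homogeneous $f$
\begin{equation}\label{e2}
\av{e^2f}=(D+\deg f)\av f .
\end{equation}
The two series of invariants of \cite{S09} are
$$
\CL_{s+1}=-\frac{s!}4\av{[G_{\mu\nu}G^{\mu\nu}]_{2s}},\qquad
\CL'_{s+1}=\frac{s!}{4s}\av{(e^\nu e^\rho-\eta^{\nu\rho})[G_{\mu\nu}G^\mu{}_\rho]_{2s}},
$$
where $[\dots]_{2s}$ is the part of degree $2s$ in $e$. Expanding the product gives the coefficients $s!/i!(2s-i)!$ of \cite{S09}, and the subtraction of $\eta^{\nu\rho}$ removes the pairing excluded there.

Dropping the factor $s!$, the kinetic operator at momentum $k$ is the bilinear form
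\begin{equation}\label{H}
H(A,B)=-a\av{k^2A\cdot B-(k\cdot A)(k\cdot B)}+b\av{u_A\cdot u_B},
\end{equation}
where $A,B$ are vector polynomials of degree $s$ in $e$, and
$$u_A=(e\cdot k)A-(e\cdot A)k,\qquad a=g_{s+1}+\frac{g'_{s+1}}{s},\qquad b=\frac{g'_{s+1}}{2s}.$$
It annihilates $A_\mu=k_\mu\xi(e)$. For $b\ne0$ we divide by $b$ and write
$$\kappa=a/b,\qquad N=2s+D,\qquad \chi=\kappa/N .$$
{\it The relation (\ref{g}) is equivalent to $\kappa=s+3$.}

We shall need the form $H^0$ at the rest momentum $\hat k=(1,\vec0)$, where $A_0$ drops out. Put $e=(iz,y)$ with $y\in\mathbb R^{D-1}$, so that the average becomes Euclidean. A field of parity $(-1)^\epsilon$ in $e^0$ equals $i^\epsilon$ times a real polynomial $\vec A(z,y)$, and the two parities do not mix. Therefore
\begin{equation}\label{H0}
H^0(A,A)=(-1)^\epsilon\av{(\kappa-z^2)\vec A^{\,2}-(y\cdot\vec A)^2}.
\end{equation}

\section{\it Propagating Modes and Their Norms}

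A comparison of the ranks of $H$ on and off the mass shell \cite{KS,S09} detects plane waves. It misses solutions that grow with time and gives no information about norms. We use instead the local normal form of a Hermitian matrix polynomial \cite{GLR,MNTX}. Related algebraic counts of degrees of freedom are given in \cite{LP,PS}.

Fix a spatial momentum $p>0$ along $x^3$, and write $H(\omega)=H_2\omega^2+H_1\omega+H_0$. On solutions of $H(i\partial_0)A=0$ the action defines the conserved scalar product
$$(A,B)=A^\dagger H_1B+A^\dagger H_2\,i\partial_0B+(i\partial_0A)^\dagger H_2B .$$
This is the product of one-particle states in canonical quantization. For plane waves it equals $A^\dagger H'(\omega)B$.

By complex Lorentz invariance and homogeneity, $H(\omega)$ has the same rank $r$ for all complex $\omega\ne\pm p$. Up to gauge transformations only the frequencies $\pm p$ occur. A positive frequency solution has the form $A=\Res_{\omega=p}e^{-i\omega x^0}\varphi(\omega)$, where $\varphi$ has a pole and $H\varphi$ is regular. If $B$ corresponds to $\psi$, then
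$$(A,B)=\Res_{\omega'=p}\Res_{\omega=p}\varphi^*(\omega')\frac{H(\omega)-H(\omega')}{\omega-\omega'}\psi(\omega)=\Res_{\omega=p}\varphi^*H\psi ,$$
where $\varphi^*(\omega)=\varphi(\bar\omega)^\dagger$. The last step uses the regularity of $H\psi$ and $\varphi^*H$.

Gaussian elimination, with pivots of lowest order in $\omega-p$, gives a regular invertible congruence
$$H\simeq{\rm diag}\big(\pm(\omega-p)^{l_1},\dots,\pm(\omega-p)^{l_r},0,\dots,0\big).$$
The zero entries are the gauge symmetries. The solutions they generate are orthogonal to all solutions. An entry $\pm(\omega-p)^l$ gives $l$ modes $\varphi=(\omega-p)^{-i}$, $i=1,\dots,l$, with the non-degenerate Gram matrix $\pm\delta_{i+i',\,l+1}$. Its signature is $0$ for even $l$ and $\pm1$ for odd $l$. The number of modes and the signature of their norm are thus
\begin{equation}\label{nsig}
n=\sum_il_i,\qquad \sigma=\tfrac12\big[\sig H(p+0)-\sig H(p-0)\big].
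\end{equation}

Lorentz invariance reduces both numbers to properties of $H^0$. Let $\ell,\bar\ell$ be the null vectors with $(0,3)$ components $(1,\pm1)$. Then $k=\frac12(k_+\ell+k_-\bar\ell)$ with $k_\pm=\omega\pm p$. Build the basis tensors from $\ell$, $\bar\ell$ and transverse vectors. The {\it weight} $w$ of such a tensor is the number of $\ell$'s minus the number of $\bar\ell$'s. Boost invariance and homogeneity give
\begin{equation}\label{boost}
H_{ii'}=H^0_{ii'}\,k_+^{1-(w_i+w_{i'})/2}\,k_-^{1+(w_i+w_{i'})/2}.
\end{equation}
The matrix splits into sectors of definite helicity, or of definite $O(D-2)$ type in $D$ dimensions. In a sector all weights have the same parity. Their sum is zero, by the reflection of $x^3$.

For $k_->0$ the matrix (\ref{boost}) is congruent to $H^0$. The change $k_-\to-k_-$ multiplies its entries by $(-1)^{1+(w_i+w_{i'})/2}$. The result is congruent to $-H^0$ for even weights and to $H^0$ for odd weights. Hence
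\begin{equation}\label{rule1}
\sigma=\sig H^0\quad\text{(even weights)},\qquad \sigma=0\quad\text{(odd weights)}.
\end{equation}

Next choose a basis of $\ker H^0$ whose highest-weight parts are linearly independent, and let $W$ be the sum of these highest weights. After boosting and rescaling, the basis vectors become null vectors of $H$ that are polynomial in $k_-/k_+$. At $k_-=0$ they reduce to their highest-weight parts. Take a complement $\Sigma$ of these parts, spanned by vectors of definite weight. It is a regular gauge slice, so $H\simeq H|_\Sigma\oplus0$. The weights in $\Sigma$ add up to $-W$, and (\ref{boost}) gives $\det H|_\Sigma\propto k_-^{\,r-W}$. Therefore
\begin{equation}\label{rule2}
n=r-W .
\end{equation}

Let us apply this to (\ref{H}). In $D$ dimensions, ``type $h$'' will mean the traceless symmetric rank-$h$ representation of $O(D-2)$, realized by harmonic polynomials $Y(e_\perp)$. It occurs among scalar polynomials of degree $s$ with multiplicity
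$$d_h=\sum_{i\ge0}\max(s-h-2i+1,0)=\fl{(s+2-h)^2/4},\qquad 0\le h\le s+2 .$$
For $h\ge1$ there are $2d_h$ fields with longitudinal index $\mu$. The transverse ones are multiples of $\nabla Y$ and of $e_\perp Y$, and there are $d_{h-1}$ and $d_{h+1}$ of them. All weights have the parity of $t=s+1-h$.

The null vectors $\hat k\,\xi$ have highest-weight parts proportional to $\ell\,\xi$. They lower $r$ by $d_h$ and contribute $d_h$ to $W$. If the remaining basis vectors of $\ker H^0$ have highest weights $w_1,w_2,\dots$, then
\begin{equation}\label{count}
n_h=d_{h-1}+d_{h+1}-\sum_i(1+w_i).
\end{equation}
For the full helicity-zero sector in $D=4$ the first two terms are replaced by $2d_1$. For $O(D-2)$ scalars they are replaced by $d_1$.

\section{\it Negative Norm States of the Rank-3 Gauge Field}

The ghosts can be seen directly, before any general analysis. In this section $D=4$.

Consider the rank-3 field with $A_\perp=(-e_2,e_1)\,v_\alpha e^\alpha$ and no longitudinal part, where $\alpha=0,3$. This is the whole parity-odd sector of helicity zero. Equation (\ref{H0}) gives $H^0=2(\kappa-1)v_3^2-2(\kappa-3)v_0^2$, and so
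\begin{equation}\label{dipole}
H=2(\kappa-1)(\varepsilon^{\alpha\beta}k_\alpha v_\beta)^2-2(\kappa-3)(k\cdot v)^2 .
\end{equation}
At $\kappa=5$ the determinant is a non-zero multiple of $(k^2)^2$. The sector has no gauge symmetry. On the mass shell the rank is one, so $(l_1,l_2)=(0,2)$: this is a {\it dipole with one positive and one negative norm state}. Its plane wave $v=k$ is the extra on-shell solution that was counted as pure gauge in \cite{S09}. It cannot be discarded, because it has a non-zero scalar product with a solution growing linearly in time.

The second ghost is an ordinary plane wave, and it exists for all $s\ge2$. Let $\kappa=s+3$, $h=s-1$, $Y\propto{\rm Re}\,(e_1+ie_2)^h$ and $\av{Y^2}=1$, so that $\av{(\nabla Y)^2}=h$. Denote by $e_\parallel$ the projection of $e$ on the $(0,3)$ plane, and take the weight-zero field
\begin{equation}\label{ansatz}
A=(\alpha\,e_\perp^2+\alpha'e_\parallel^2)\nabla Y+(\beta\,e_\perp+\beta'e_\parallel)\,Y .
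\end{equation}
By (\ref{boost}), on the mass shell it couples only to the two fields of weight $-2$, namely $(e\cdot\bar k)^2\nabla Y$ and $\bar k\,(e\cdot\bar k)Y$. Here $\bar k\propto\bar\ell$ and $k\cdot\bar k=1$. We insert them in (\ref{H}) and use $e_\parallel^2=2(e\cdot k)(e\cdot\bar k)$ and $\av{(e\cdot k)^n(e\cdot\bar k)^n}=n!$. The field equations become
\begin{equation}\label{two}
\beta'-6\alpha'=2h\alpha+\beta,\qquad h(\beta'-4\alpha')=2(h+1)(h\alpha+\beta).
\end{equation}
They determine $\alpha',\beta'$ for arbitrary $\alpha,\beta$. The choice $\alpha=1$, $\beta=0$ gives
\begin{equation}\label{ghost}
A=e^2\,\nabla Y+N\,e_\parallel Y,\qquad N=2s+4 .
\end{equation}
For a field of weight zero, $H(A,A)=(\omega^2-p^2)H^0(A,A)$, so the norm is $2pH^0(A,A)$. From (\ref{H0}) and (\ref{e2}),
\begin{align*}
H^0(A,A)&=h(N-2)\big[\kappa(N-4)-N\big]+N^2(\kappa-1)-\big[h^2N(N-2)+2hN^2+3N^2\big]\\
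&=-4(s-1)(3s+4)<0 .
\end{align*}
In contrast, the solution $A=\nabla Y_{s+1}(e_\perp)$ of helicity $\pm(s+1)$ has $H^0=(s+1)\av{Y_{s+1}^2}>0$.

For $s=2$ the field (\ref{ghost}) is the combination $4e^{(1)}-8e^{(3)}-12e^{(5)}$ of the solutions listed in \cite{S09}. Those solutions are correct, but their Gram matrix is indefinite.

This ghost does not decouple from conserved currents. We shall see that (\ref{two}) gives all modes of helicity $s-1$, with signature $(1,1)$. The exchange amplitude in this sector therefore has a simple pole, whose residue is the inverse Gram matrix. A current with purely transverse components is conserved on every index, and it couples independently to $\alpha$ and $\beta$. On such currents the residue takes both signs.

\section{\it Rank-$(s+1)$ Tensor Gauge Field}

We now diagonalize $H^0$ for arbitrary $s$ and $D\ge4$. The decomposition into rest-frame spin blocks is standard; see \cite{LHL,BMS} for its use with fields of rank three. In the present theory all blocks can be found in closed form.

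By (\ref{e2}), the form (\ref{H0}) is a positive multiple of
\begin{equation}\label{sphere}
(-1)^\epsilon\int_{z^2+y^2=1}\big[(\chi-z^2)\vec A^{\,2}-(y\cdot\vec A)^2\big].
\end{equation}
We expand $\vec A$ in vector harmonics. Let $Y_j(y)$ be a harmonic polynomial of degree $j$. Let $\vec X_j(y)$ be a harmonic, divergence-free vector polynomial of degree $j$ with $y\cdot\vec X_j=0$; for $D=4$ it is $y\times\nabla Y_j$. For each $j$ put
$$\nu=s+3-j,\qquad \lambda=j+\frac D2-2,\qquad d\mu=(1-z^2)^{\lambda-1/2}dz .$$
Let $V_\nu$ be the space of polynomials in $z$ of degree at most $\nu-2$ and parity $(-1)^\nu$. Its dimension is $m=\fl{\nu/2}$. There are three kinds of blocks:
$$
\begin{array}{llll}
\text{magnetic:}&\vec A=f\vec X_j,&f\in V_{\nu-1},&1\le j\le s,\\
\text{electric:}&\vec A=f\,\nabla Y_j+q\,yY_j,&f\in V_\nu,\ q\in V_{\nu-2},&1\le j\le s+1,\\
\text{scalar:}&\vec A=q\,y,&q\in V_{s+1},&j=0 .
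\end{array}
$$
The sign $(-1)^\epsilon$ is $(-1)^{\nu-1}$ for the magnetic block and $(-1)^\nu$ for the others. We restore it in the next section. The scalar block is $(\chi-1)$ times a positive form.

Let $P_\nu$ be the monic Gegenbauer polynomial of degree $\nu$ for the measure $d\mu$ \cite{Sz}. Since $\lambda+\nu=N/2+1$ does not depend on $j$,
$$P_\nu(z)=\sum_i\frac{(-1)^i\,\nu!}{2^i\,i!\,(\nu-2i)!}\,\frac{z^{\nu-2i}}{N(N-2)\cdots(N-2i+2)},\qquad P_\nu'=\nu P_{\nu-1}.$$
The polynomial $P_{\nu-1}$ is orthogonal for $(1-z^2)d\mu$, and Gegenbauer's equation reads
\begin{equation}\label{rec}
(\nu+2\lambda)P_\nu=(2\lambda+1)\,zP_{\nu-1}-(\nu-1)(1-z^2)P_{\nu-2}.
\end{equation}

The magnetic block is $\int(\chi-z^2)f^2(1-z^2)d\mu$. Gauss quadrature at the zeros of $P_{\nu-1}$ evaluates it exactly. Thus {\it the magnetic block is congruent to ${\rm diag}(\chi-z_i^2)$, where $z_i$ are the positive zeros of $P_{\nu-1}$.}

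In the electric block we separate the radial and tangential parts of $\vec A$. With $J=j(j+D-3)$ this gives
\begin{equation}\label{el}
\int\Big[J(\chi-z^2)f^2+(\chi-1)\big(jf+(1-z^2)q\big)^2\Big]d\mu .
\end{equation}
Define
$$R=\frac{zP_{\nu-1}-P_\nu}{c}\in V_\nu,\qquad c=\frac{\nu-1}{2\lambda+1}P_\nu(1).$$
Equation (\ref{rec}) gives $R(1)=1$. The orthogonality of $P_\nu$ and $P_{\nu-1}$ shows that $R$ is orthogonal to $(1-z^2)V_{\nu-2}$. Hence $\int R\phi\,d\mu=\phi(1)\int R^2d\mu$ for all $\phi\in V_\nu$.

Write $jf+(1-z^2)q=jf(1)R+(1-z^2)\tilde q$. Then (\ref{el}) splits into $(\chi-1)$ times a positive form in $\tilde q$, of dimension $m-1$, and the form
\begin{equation}\label{red}
\int f\,\big[J(\chi-z^2)f+(\chi-1)j^2f(1)R\big]d\mu .
\end{equation}
The coefficient of $\chi$ in (\ref{red}) is positive definite. So (\ref{red}) is congruent to ${\rm diag}(\chi-\chi_i)$, where $\chi_1,\dots,\chi_m$ are the values at which it degenerates. To find them, introduce
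\begin{equation}\label{E}
E_\nu=(s+2)P_\nu-jzP_{\nu-1}=(\nu-1)P_\nu-jcR,\qquad E_\nu(1)=cJ/j .
\end{equation}
At the zeros of $P_{\nu-1}$, which are the extrema of $P_\nu$, the signs of $E_\nu$ alternate. Its leading coefficient is positive. Thus $E_\nu$ has $\nu$ simple real zeros, interlacing those of $P_{\nu-1}$, and $m$ of them are positive.

If $\zeta$ is a positive zero, then $f=E_\nu/(\zeta^2-z^2)$ lies in $V_\nu$. For this $f$ and $\chi=\zeta^2$, the bracket in (\ref{red}) is
$$JE_\nu+j^2E_\nu(1)R=J(\nu-1)P_\nu ,$$
which is orthogonal to $V_\nu$. This accounts for all $m$ values $\chi_i$. Thus {\it the electric block is congruent to}
$$(\chi-1){\bf 1}_{m-1}\oplus{\rm diag}(\chi-\zeta_i^2),$$
{\it where $\zeta_i$ are the positive zeros of $E_\nu$.}

At $z^2=\chi$, up to positive factors and a factor $z$ for odd $\nu$, the first polynomials are
\begin{equation}\label{low}
\begin{array}{lll}
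P_2:\ \kappa-1,&P_3:\ \kappa-3,&P_4:\ \kappa^2-6\kappa+\dfrac{3N}{N-2},\\[3mm]
E_2:\ \kappa-s-2,\quad&E_3:\ \kappa-s-3,\quad&E_4:\ \kappa^2-(s+5)\kappa+\dfrac{(s+2)N}{N-2}.
\end{array}
\end{equation}
The relation (\ref{g}) is therefore the condition that the electric block of spin $s$ vanishes.

\section{\it Propagating Modes of the Rank-$(s+1)$ Gauge Field}

Let $D=4$ and $\kappa=s+3$, and put $z_0=\sqrt\chi<1$. In Appendix A we prove that $E_3$ is the only one of the relevant polynomials $P_\nu$, $E_\nu$ which vanishes at $z_0$. Hence $\ker H^0$ consists of the vectors $\hat k\,\xi$ and of one multiplet of spin $s$,
$$Z=e^0\,\nabla Y_s(y).$$
The off-shell rank is $3\binom{s+3}3-(2s+1)$. This gives the values $9$ and $25$ found in \cite{S09} for $s=1,2$.

Subtracting a vector of the form $\hat k\,\xi$, we replace $Z$ by
$$e^0\,\nabla_\perp Y_s-\bar\ell\,e^0\,\partial_3Y_s .$$
The helicity-$h$ member of $Y_s$ contains $(e_1\pm ie_2)^{|h|}e_3^{\,s-|h|}$ with a non-zero coefficient. For $h\ne0$ the highest weight is therefore $t$, and it comes from the first term. For $h=0$ it is $s-1$, and the second term contributes to it. In neither case is the highest-weight part of the form $\ell\,\xi$. Equation (\ref{count}) now gives
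$$n_h=\fl{(t+2)^2/4}+\fl{t^2/4}-(t+1)\quad(1\le|h|\le s),\qquad n_0=2d_1-s,$$
and $n_{\pm(s+1)}=1$. This is (\ref{n}).

For odd $t$, (\ref{rule1}) gives $\sigma_h=0$. For even $t$ we must add the signatures of all blocks with $j\ge|h|$. Fix $j\ge1$, let $\tau$ be the number of zeros of $P_{\nu-1}$ above $z_0$, and set
$$\rho_j=\frac{P_\nu(z_0)}{z_0P_{\nu-1}(z_0)},\qquad \varsigma_j=\sgn\big(E_\nu P_{\nu-1}\big)(z_0)=\sgn\Big(\rho_j-\frac j{s+2}\Big).$$
Since $\lambda=j$ and $(1-z_0^2)/z_0^2=(s+1)/(s+3)$, the relation (\ref{rec}) becomes the recursion (\ref{rho}).

The magnetic block has signature $\fl{(\nu-1)/2}-2\tau$. By interlacing, $E_\nu$ has $\tau+1$ zeros above $z_0$ if $\varsigma_j=-1$, and $\tau$ zeros otherwise. So the electric block has signature
$$-(m-1)+(m-1-2\tau+\varsigma_j)=\varsigma_j-2\tau .$$
The two blocks carry opposite signs $(-1)^\epsilon$, and $\tau$ cancels. The total contribution of spin $j$ is
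$$(-1)^\nu\big(\varsigma_j-\fl{(\nu-1)/2}\big).$$
The scalar block enters only for $h=0$, where even $t$ means even $\nu=s+3$. It contributes $-\fl{(\nu-1)/2}$, which is the same expression without $\varsigma_j$. Finally, $\sum_{\nu=2}^{t+2}(-1)^\nu\fl{(\nu-1)/2}=0$ for even $t$. This proves (\ref{sigma}) and completes the proof of I.

From (\ref{low}) we have $\varsigma_{s+1}=1$ and $\varsigma_s=0$. For $s\ge2$ we also have $\varsigma_{s-1}=-1$, because $E_4<0<P_3$ at $z_0$. Thus {\it the doublet of helicity $\pm(s-1)$ has one positive and one negative norm state for every $s\ge2$}, in agreement with (\ref{ghost}). The remaining entries of the table follow from $\rho_1=-\frac75$ for $s=3$, and from $\rho_2=-\frac{15}{53}$, $\rho_1=\frac{41}{21}$ for $s=4$.

Summing (\ref{n}) over all helicities gives
$$\sum_hn_h=\frac{s^3+3s^2-s+6}{3}.$$
Since $|\sigma_h|\le t+1$, the total signature is $O(s^2)$. {\it The fraction of negative norm states therefore tends to $1/2$ as $s\to\infty$.}

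\section{\it Arbitrary Couplings and Mixing of Ranks}

By (\ref{rule1}), to prove II it is enough to find one sector with odd weights and $n>0$. The sector of type $h$ meets each electric or scalar block with $j\ge h$ once. For $h\ge1$ it also meets each magnetic block with $j\ge h$ once. Let $D\ge4$ and $s\ge2$.

{\it (i) $b=0$, or $\kappa\notin\{1,s+2,s+3\}$.} Take the type $h=s$, which has $t=1$. It meets only the one-dimensional blocks governed by $P_2$, $E_2$ and $E_3$. By (\ref{low}) none of them vanishes; for $b=0$ this is clear from (\ref{H}). Then (\ref{count}) gives $n=2$.

In the remaining cases $\kappa\in\{1,s+2,s+3\}$, so $\chi<1$. The quadratic $E_4$ in (\ref{low}) is negative at $\kappa=1$ and at $\kappa=s+3$, because $N-2>s+2$. By convexity it is negative at all three values.

{\it (ii) $s\ge3$.} Take the type $h=s-2$, which has $t=3$ and $d_{h-1}+d_{h+1}=8$. It meets the blocks $P_2,P_3,P_4$ and $E_2,\dots,E_5$. Exactly one of $P_2,P_3,E_2,E_3$ vanishes. The polynomial $P_4$ does not, since $3N/(N-2)$ is not an integer for $N\ge10$. The block $E_5$ has at most one null vector. So there are at most two extra null vectors in (\ref{count}). Modulo $\ell\,\xi$, the only field of weight $3$ is $(e\cdot\ell)^3\nabla Y$, and all other weights are at most $1$. Hence $n\ge8-4-2=2$.

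{\it (iii) $s=2$.} For $\kappa=4,5$ we use (\ref{dipole}), which describes the two-form type of $O(D-2)$ in any dimension, and find $n=2$. For $\kappa=1$ we take the $O(D-2)$ scalars, which have $t=3$. They meet $E_2,E_3,E_4$ and the scalar block. None of these is degenerate, so $n=d_1=2$. This proves II.

We turn to the mixing terms. Let (\ref{L}) end at the level $S$, with $(g_{S+1},g'_{S+1})\ne(0,0)$. It contains the fields $A^{(i)}$ of degrees $i=0,\dots,2S$ in $e$. The fields $A^{(i)}$ and $A^{(i')}$ are coupled by the form (\ref{H}) of level $(i+i')/2$, and only if $i+i'$ is even and at most $2S$. Below, $b,\kappa,\chi,N$ refer to the level $S$. Grouping the fields with $i<S$, $i=S$ and $i>S$, we have
$$H=\begin{pmatrix}*&*&C^\dagger\\ *&H_S&0\\ C&0&0\end{pmatrix},$$
where $H_S$ is the operator of the free equation of rank $S+1$.

Suppose first that $b\ne0$ and $\kappa\ne N$. Impose the gauge $A_3^{(i)}=0$ for $i<S$, which is regular because $p\ne0$. We claim that $C$ is then injective on the mass shell. It is triangular, so it suffices to consider a field $A$ of degree $i<S$ that is annihilated by all $B$ of degree $2S-i$. For $k^2=0$, equations (\ref{H}) and (\ref{e2}) give $H(A,B)=\av{B\cdot M}$ with
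$$M=\chi\,e^2(k\cdot A)\,k+(e\cdot k)\,u_A-(e\cdot k)(k\cdot A)\,e .$$
The degree of $M$ is $i+2\le2S-i$, so we may take $B=(e^2)^{S-i-1}B'$ with arbitrary $B'$ of degree $i+2$. The Gaussian pairing is non-degenerate in each degree, and therefore $M=0$. Now $e\cdot M=(\chi-1)e^2(e\cdot k)(k\cdot A)$ gives $k\cdot A=0$. Then $u_A=0$, and with $A_3=0$ this gives $A=0$.

Since $C$ is injective near $\omega=p$, a regular change of the fields with $i>S$ brings it to the form $({\bf 1},0)^T$. Shifts of the same fields remove the starred entries, so that
$$H\simeq H_S\oplus\begin{pmatrix}0&{\bf 1}\\{\bf 1}&0\end{pmatrix}\oplus0 .$$
By (\ref{nsig}), the modes and their norms are exactly those of $H_S$. This covers the couplings (\ref{g}), because $S+3\ne N$. In particular the lower ranks, including the vector boson, do not propagate in such a truncated theory.

If instead $b=0$ or $\kappa=N$, take the sector of type $h=S$ with odd weights. It contains only fields with $i\ge S$, so there $H=H_S\oplus0$ and case (i) applies. Together with II this proves III.

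In summary, the rank-2 field at $g_2'=g_2$ is the last member of the family whose free equation has a positive spectrum. Four dimensions are not exceptional in this respect, and the constants in (\ref{L}) cannot be fixed by requiring the free equations to be ghost-free. Local free Lagrangians with reducible higher-spin spectra of positive norm do exist \cite{CF}, but for rank three and higher they are not of the form (\ref{H}).

Our results concern the free equations as defined in \cite{S09} and all finite sums of the invariants. The infinite sum with its mixing terms, which is the intended complete theory \cite{S06}, needs a summation prescription and is not treated here. Nor do we treat Lagrangians in which the indices are contracted with the momentum-dependent transverse projector described in \cite{S15}.

\section{\it Appendix A}

Let $D=4$, $K=s+3\ge4$ and $X=4z_0^2=2K/(K-1)$. We prove that {\it for $2\le\nu\le K-1$ one has $P_\nu(z_0)\ne0$, and $E_\nu(z_0)\ne0$ unless $\nu=3$.}

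Write $\nu=2m+\epsilon$ with $\epsilon=0,1$, and $j=K-\nu\ge1$. We expand $P_\nu$ in ascending powers of $z$ and use $E_\nu=(K-1)P_\nu-(j/\nu)zP'_\nu$. Up to non-zero factors,
$$P_\nu(z_0)\propto\sum_{i=0}^m(-1)^iu_i,\qquad E_\nu(z_0)\propto T=\sum_{i=0}^m(-1)^iu_ib_i,$$
where
$$u_i=\binom mi\binom{K-m+i-1}{i}c_i,\qquad c_i=\frac{(i!)^2X^i}{(2i+\epsilon)!},\qquad b_i=m(K-1+\epsilon)-ji .$$
Let $v=v_q$ denote the exponent of a prime $q$ in a rational number.

{\it The polynomials $P_\nu$, and $E_\nu$ with even $\nu$.} There is a prime $q\mid K$ with $q^{v(X)}\ge4$. For even $K$ take $q=2$; an odd $K\ge5$ has a prime power factor which is at least $5$. By Legendre's formula, $v\big((2i+\epsilon)!/(i!)^2\big)\le\log_q(2i+1)$. Hence $q^{v(c_i)}\ge4^i/(2i+1)>1$ for $i\ge1$, and $\sum(-1)^iu_i\equiv1\pmod q$. For $\epsilon=0$ the identity $i\binom mi=m\binom{m-1}{i-1}$ gives in the same way $T/m\equiv K-1\not\equiv0\pmod q$.

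{\it The polynomials $E_\nu$ with odd $\nu\ge5$.} Now $m\ge2$. Put $\delta=2m+3$, so that $7\le\delta\le K+1$. Combining the terms $i=0,1$, we find
$$U\equiv\frac{3(K-1)\,T}{m(m-1)K}=\delta+K(m-2-K)+\sum_{i=2}^m(-1)^iU_i,$$
where
$$U_i=\frac{mK-ji}5\binom{K-m+i-1}{i}\Big(\frac K{K-1}\Big)^{i-1}\Pi_i,\qquad \Pi_i=\prod_{l=2}^{i-1}\frac{m-l}{2l+3}.$$
If $K$ is even, every term except $\delta$ has $v_2>0$, and so $U\ne0$.

Let $K$ be odd, so that $\delta\le K$, and suppose that $U=0$. Take a prime $q\mid K$, put $\alpha=v(K)$, and assume $q^\alpha\ne5$. Then $\alpha-v(5)\ge1$.

For each power of $q$, the denominators of $\Pi_i$ contain at most one more multiple of that power than the numerators, and none if the power exceeds $2i+1$. Since $3^{i-1}>2i+1$ for $i\ge3$, this gives $v(\Pi_i)\ge-(i-2)$. Thus $v(U_i)\ge\alpha-v(5)\ge1$ for all $i\ge2$, and $U=0$ forces $q\mid\delta$.

Because $2(m-l)=\delta-(2l+3)$, the numerators and denominators of $\Pi_i$ now contain equally many multiples of $q$ itself. The bound improves to $v(\Pi_i)\ge-(i-3)$, and so $v(U_i)\ge2\alpha-v(5)$ for $i\ge3$. The remaining terms of $U$ are $\delta+KB$, with
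$$B=m-2-K+\frac{(K-m)(K-m+1)(mK-2j)}{10(K-1)} .$$
Substitute $m=(\delta-3)/2$ and $j=K-\delta+2$. Then $5(K-1)B$ is a polynomial in $K,\delta$ with coefficients in $\mathbb Z[\frac12]$, and $B=-2$ at $K=\delta=0$. Hence $v(B+2)\ge\min(\alpha,v(\delta))-v(5)\ge0$. The equation $U=0$ first gives $v(\delta)\ge\alpha$, and then
$$q^{\,2\alpha-v(5)}\ \big|\ 2K-\delta .$$

This holds for every prime power $q^\alpha\ne5$ in the factorization of $K$, while $0<2K-\delta<2K$. If $v_5(K)\ne1$, the product of these divisors is $K^2$ or $K^2/5$. It exceeds $2K$, which is a contradiction. Otherwise $K=5K'$ and $K'^2\mid10K'-\delta$, so $K'\in\{3,7,9\}$. With $\delta$ odd and $7\le\delta\le K$, only $(K,m)=(35,9)$ and $(45,3)$ remain.

For these two cases we use a prime dividing $K-1$. The last two terms of $T$ combine into
$$u_{m-1}b_{m-1}-u_mb_m=(m-1)(2m+1)\,u_{m-1}.$$
For $(35,9)$ this has $v_{17}=-9$, while all other terms have $v_{17}\ge-7$. For $(45,3)$ it has $v_{11}=-2$, while all other terms have $v_{11}\ge-1$. In both cases $T\ne0$, which completes the proof.

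\end{document}
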